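\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\providecommand{\bra}[1]{\langle #1 \rvert}
\providecommand{\ket}[1]{\lvert #1 \rangle}
\providecommand{\braket}[2]{\langle #1 \vert #2 \rangle}
\newcommand{\proj}[1]{\lvert #1\rangle\langle #1\rvert}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal entropic uncertainty relations for quantum designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements whose effects form a quantum $t$-design obey entropic uncertainty relations, because the design fixes the first $t$ power sums of the outcome probabilities. In this work we determine how much uncertainty this property enforces. For projective measurements in large dimension we find the optimal bound, up to a vanishing error, for every $t\geq2$ and every R\'enyi order $\alpha\geq1$. For $\alpha>t\geq3$ it exceeds the best earlier bounds by a constant per measurement, which approaches one bit as $t$ grows. For qubits we find the exact optimum for every $t$ and all integer orders, and we prove the tight relation for the six icosahedron measurements at every order and purity. As an application we improve the noise level up to which design measurements are certified to be incompatible.
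\end{abstract}

\maketitle

\textit{Introduction.}--- No quantum state makes the outcomes of all measurements predictable at once. Entropic uncertainty relations (EURs) express this fact as a lower bound on a sum of entropies, and in this form it enters security proofs and tests of entanglement and steering~\cite{WW,Coles}. For two observables the standard tool is the relation of Maassen and Uffink~\cite{MU}. For many observables pairwise overlaps carry too little information, and one has to use some collective structure of the measurements.

Ketterer and G\"uhne~\cite{KG} showed that quantum designs provide such a structure. If the effects of $M$ measurements $\mathcal B_m$ form a $t$-design, then the mean $s$-th power sum $I_s$ of the outcome probabilities is known for $s\leq t$. They deduced that the mean R\'enyi entropy satisfies
\begin{align}
\bar H_\alpha:=\frac1M\sum_{m=1}^M H_\alpha(\mathcal B_m)\geq\frac{\alpha}{s(1-\alpha)}\ln I_s
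\label{eq:KG}
\end{align}
for $2\leq s\leq t$ and $\alpha\geq s$. Rastegin~\cite{Ras20} sharpened this through a better estimate of the largest probability. Zhao, Huang and Wu~\cite{ZHW} improved it further, and theirs is the strongest relation of this kind that we know of. All three use one power sum at a time.

Several power sums have been combined for the Shannon entropy. Hermite interpolation gives its minimum for highly symmetric qubit measurements~\cite{SS} and explicit bounds for $t\leq5$~\cite{DA,BDS}. Other bounds come from linear programming~\cite{KZG} and from polynomial estimates, which also cover $0<\alpha<2$~\cite{Ras22,Ras21}. Related quadrature arguments have been applied to potentials of spherical designs~\cite{Pol1,Pol2}, to output distributions of random circuits~\cite{Hung}, and to sharp Fisher information bounds~\cite{YXZ}. To our knowledge, the best R\'enyi EUR implied by the design property has remained undetermined.

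In this work we identify this EUR, for pure states and projective measurements, with the solution of a classical moment problem. We then derive explicit bounds that use all $t$ power sums and contain Eq.~(\ref{eq:KG}) as a special case. Finally, we show that matching designs exist, which settles the problem asymptotically in the dimension. For qubits we obtain exact results.

\textit{Quantum designs.}--- We consider $M$ rank-$1$ positive operator valued measures (POVMs) on $\mathbb C^d$, each with $n$ effects $(d/n)\proj{\psi_{k|m}}$. The case $n=d$ is that of orthonormal bases. The $nM$ vectors form a $t$-design if
\begin{align}
\frac1{nM}\sum_{m,k}\proj{\psi_{k|m}}^{\otimes t}=\int d\psi\,\proj{\psi}^{\otimes t},
\label{eq:design}
\end{align}
where $d\psi$ is the Haar measure. Throughout, $t\geq2$. A state $\rho$ gives probabilities $p_{k|m}$, with entropies $H_\alpha(\mathcal B_m)=\ln(\sum_kp_{k|m}^\alpha)/(1-\alpha)$. The orders $\alpha=1,\infty$ are understood as limits. We exclude the maximally mixed state, for which all entropies equal $\ln n$.

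For a function $f$ we write
\begin{align}
\av f:=\frac1M\sum_{m,k}f(p_{k|m}).
\end{align}
Let $\mu$ be $n$ times the distribution of $(d/n)\bra\psi\rho\ket\psi$ for Haar random $\ket\psi$. By Eq.~(\ref{eq:design}), $\av f=\int f\,d\mu$ for polynomials of degree at most $t$. Explicitly~\cite{KG},
\begin{align}
I_j:=\av{x^j}=\frac{d^j}{n^{j-1}}\binom{d+j-1}{j}^{-1}\mathrm{tr}[\rho^{\otimes j}\Pi_j],
\label{eq:moments}
\end{align}
for $j\leq t$, where $\Pi_j$ projects onto the symmetric subspace. The trace equals one for pure states. For bases and pure states, a design imposes essentially no further constraint.

\textit{Proposition 1:} Let $V_\alpha$ be the minimum of $\mathbb E\,H_\alpha(p)$ over random probability vectors $p$ of length $n$ with
\begin{align}
\mathbb E\sum_kp_k^j=I_j,\qquad j=2,\ldots,t.
\label{eq:constraints}
\end{align}
Then $\bar H_\alpha\geq V_\alpha$. If $n=d$ and $\rho$ is pure, $V_\alpha$ is the infimum of $\bar H_\alpha$ over all $t$-designs of orthonormal bases.

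The bounds of Refs.~\cite{KG,Ras20,ZHW} each follow from one of the constraints~(\ref{eq:constraints}), so none of them exceeds $V_\alpha$. The second claim is proven in Appendix~A by averaging over the unitaries that fix the state. Weighted designs with prescribed overlaps were built in a similar spirit in Ref.~\cite{YXZ}. Here we need equally weighted designs that split into bases.

\textit{EURs from all moments.}--- We start with large orders, where the largest probabilities dominate the entropy. Equation~(\ref{eq:KG}) allows one probability to account for all of $I_s$. However, the lower power sums force the other probabilities to fluctuate, and this uses up part of $I_s$. To remove their contribution we replace $x^s$ by a polynomial that vanishes at their typical values.

\textit{Theorem 1:} Let $M$ rank-$1$ POVMs form a $t$-design and let $2\leq s\leq t$. Let $\omega(x)=\prod_{i=1}^s(x-z_i)$, with $0\leq z_1\leq\ldots\leq z_s$, be nonnegative on $[0,\infty)$. Define $\xi>z_s$ and $\theta$ by
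\begin{align}
\omega(\xi)=\av\omega,\qquad\theta=\xi-\omega(\xi)/\omega'(\xi).
\end{align}
Then $\bar H_\infty\geq-\ln\xi$, and for $s<\alpha<\infty$
\begin{align}
\bar H_\alpha\geq\frac1{1-\alpha}\ln\left[(\xi/\theta)^{\alpha-s}\av P\right],
\label{eq:Th1}
\end{align}
where $P$ is the polynomial of degree at most $s$ that interpolates $x^\alpha$ at $z_1,\ldots,z_s,\theta$, counted with multiplicity. The values obtained for pure states are bounds for all states.

Both $\av\omega$ and $\av P$ are linear combinations of the known numbers~(\ref{eq:moments}). The choice $\omega=x^s$ gives $\xi=I_s^{1/s}$ and $P=\theta^{\alpha-s}x^s$, which reproduces Eq.~(\ref{eq:KG}). The proof, given in Appendix~B, combines a Chebyshev--Markov type estimate~\cite{KS} of the largest probability with a Hermite interpolation that is rescaled for each measurement.

For comparison, Refs.~\cite{Ras20,ZHW} both give $\bar H_\infty\geq-\ln\Upsilon_s$, where $\Upsilon_s\in[1/n,1]$ solves
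\begin{align}
\Upsilon_s^s+(1-\Upsilon_s)^s/(n-1)^{s-1}=I_s.
\label{eq:Ups}
\end{align}
Consider the state independent bounds for a $3$-design of bases. A suitable $\omega=x(x-z)^2$ makes $\xi$ the largest real root of
\begin{align}
\xi^3-2I_2\xi^2+I_3\xi=I_3-I_2^2,
\label{eq:cubic}
\end{align}
and $\xi<\min\{\Upsilon_2,\Upsilon_3\}$ in every dimension $d\geq3$ (see Appendix~B). For instance, the stabilizer bases of four qubits form a $3$-design~\cite{KuengGross}. Their mean min-entropy is at least $2.00$ bits, against $1.94$ bits from Refs.~\cite{Ras20,ZHW} and $1.89$ bits from Ref.~\cite{KG}.

For orders below $t$ we use Gaussian quadrature~\cite{Gautschi}. Let $[a,b]$ be the support of $\mu$. There are two standard positive quadrature rules $\mu_s^\pm$ on $[a,b]$ that agree with $\mu$ on polynomials of degree at most $s$. For odd $s$, $\mu_s^-$ is the Gauss rule and $\mu_s^+$ is the Lobatto rule, which has nodes at both ends. For even $s$, $\mu_s^-$ and $\mu_s^+$ are the Radau rules with a node at $a$ and at $b$, respectively.

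\textit{Theorem 2:} Let $M$ rank-$1$ POVMs form a $t$-design, and let $2\leq s\leq t$ and $1\leq\alpha<\infty$. Let $\sigma$ be the sign of $\prod_{j=2}^s(\alpha-j)$, chosen freely if the product vanishes. Then
\begin{align}
\bar H_\alpha\geq\frac1{1-\alpha}\ln\int x^\alpha\,d\mu_s^\sigma(x).
\label{eq:Th2}
\end{align}
The value obtained for pure states is a bound for all states.

This is an application of the classical Markov--Krein argument~\cite{KS}, which we give in Appendix~C together with a Tsallis version. It extends the Shannon bounds of Refs.~\cite{DA,BDS} to all $\alpha$ and $t$.

\textit{Optimality.}--- Let $C_\alpha(d,t)$ be the infimum of $\bar H_\alpha$ over all states and all $t$-designs of orthonormal bases of $\mathbb C^d$, with $M$ arbitrary. It is the best state independent constant that can stand on the right of Eq.~(\ref{eq:KG}) for projective measurements. Let $\lambda_s$ be the quadrature rule of degree $s$ for $e^{-y}dy$ on $[0,\infty)$, namely the Gauss--Laguerre rule for odd $s$ and the Radau rule with a node at $0$ for even $s$. Our main result is that Theorems~1 and~2 reach $C_\alpha(d,t)$ in large dimension.

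\textit{Theorem 3:} Fix $t\geq2$ and $\alpha$, and let $d\to\infty$. For $t<\alpha\leq\infty$,
\begin{align}
C_\alpha(d,t)=\frac{\alpha}{t(\alpha-1)}\ln\frac{d^{\,t-1}}{\lfloor t/2\rfloor!\,\lceil t/2\rceil!}+o(1).
\label{eq:high}
\end{align}
For $1\leq\alpha\leq t$,
\begin{align}
C_\alpha(d,t)=\ln d-\frac1{\alpha-1}\ln\int y^\alpha d\lambda_s(y)+o(1),
\label{eq:low}
\end{align}
where $s=t$ if $\prod_{j=2}^t(\alpha-j)\leq0$, and $s=t-1$ otherwise.

The lower bound in Eq.~(\ref{eq:high}) follows from Theorem~1 with the zeros of $\omega$ at the nodes of $\lambda_{t-1}$, divided by $d$. In the matching designs almost every basis has one large probability, and all its other probabilities lie close to these zeros. The full proof is in Appendix~D.

Let us write $c_t:=\lfloor t/2\rfloor!\,\lceil t/2\rceil!$ and compare with earlier work for $\alpha>t$. Equation~(\ref{eq:KG}) gives Eq.~(\ref{eq:high}) with $t!$ in place of $c_t$. The bounds of Refs.~\cite{Ras20,ZHW} are at most $\frac{\alpha}{1-\alpha}\ln\Upsilon_s$, and Eq.~(\ref{eq:Ups}) gives $\Upsilon_s^s=(s!-1+o(1))d^{1-s}$. Hence they reach at best $t!-1$ in place of $c_t$. The gain per measurement is therefore asymptotically at least
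\begin{align}
\frac{\alpha}{t(\alpha-1)}\ln\frac{t!-1}{c_t},
\end{align}
which is positive for all $t\geq3$. For the min-entropy it equals $0.44$, $0.63$ and $0.66$ bits at $t=3,4,5$. It tends to one bit as $t\to\infty$, because $t!/c_t$ is a central binomial coefficient. On the other hand, for integers $2\leq\alpha\leq t$ the integral in Eq.~(\ref{eq:low}) equals $\alpha!$, so at these orders Eq.~(\ref{eq:KG}) is asymptotically optimal.

\textit{Exact results for qubits.}--- In small dimension the bounds above lose accuracy, since they exchange the mean over $m$ with a logarithm. For qubits we can avoid this step. Let $r$ be the length of the Bloch vector, and let $S_\alpha(x)$ be the R\'enyi entropy of the two probabilities $(1\pm x)/2$. A qubit basis consists of antipodal Bloch vectors, so a $2l$-design of bases is also a $(2l+1)$-design. It thus suffices to treat odd $t$.

\textit{Theorem 4:} Let $M$ qubit bases form a $t$-design with $t=2l+1$. Suppose that $0<\alpha\leq1$, or that $\alpha$ is a positive integer, or that $l+1\leq\alpha\leq\infty$. For $t=5$, any $0<\alpha\leq\infty$ is allowed. Then
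\begin{align}
\bar H_\alpha\geq\int S_\alpha(rx)\,d\kappa(x),
\label{eq:qubit}
\end{align}
where $\kappa$ is a quadrature rule for $dx/2$ on $[-1,1]$. It is the Lobatto rule with $l+2$ nodes if $l$ is even or $\alpha\leq1$, and the Gauss rule with $l+1$ nodes otherwise. For every state, the bound equals the infimum of $\bar H_\alpha$ over all such designs.

Here we interpolate the entropy itself, including the logarithm. The difficulty lies in the sign of the interpolation error, which we obtain from an integral representation in Appendix~E. Several cases with $t=3$ are known from the Pauli measurements~\cite{Sanchez,Ras14,KG,Ras20}.

For the six icosahedron measurements, which form a $5$-design and are a central example in Refs.~\cite{KG,ZHW}, Theorem~4 yields
\begin{align}
\sum_{m=1}^6H_\alpha(\mathcal B_m^{(\text{icosa})})\geq S_\alpha(r)+5S_\alpha(r/\sqrt5)
\label{eq:icosa}
\end{align}
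for all $0<\alpha\leq\infty$. Any two axes of the icosahedron have cosine $\pm1/\sqrt5$. Hence equality holds whenever the Bloch vector points to a vertex, and the tight state independent bound is $5S_\alpha(1/\sqrt5)$. The Shannon case is due to Refs.~\cite{SS,BDS}. Table~\ref{tab} compares three other orders.

\begin{table}[t]
\caption{State independent bounds on the entropy sum of the six icosahedron measurements, in nats.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\alpha$ & Ref.~\cite{KG} & Refs.~\cite{Ras20,ZHW} & Eq.~(\ref{eq:icosa}), tight\\
\hline
$2$ & $2.433$ & $2.433$ & $5\ln\frac53\approx2.554$\\
$3$ & $2.079$ & $2.079$ & $\frac52\ln\frac52\approx2.291$\\
$\infty$ & $1.386$ & $1.424$ & $5\ln\frac{5-\sqrt5}2\approx1.618$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Application to measurement incompatibility.}--- Take a $t$-design of bases and add white noise, so that the effects become $A_{k|m}^\eta=\eta\proj{\psi_{k|m}}+(1-\eta)\openone/d$. These measurements are jointly measurable if $A^\eta_{k|m}=\sum_jq(k|m,j)G_j$ for some POVM $\{G_j\}$ and conditional probabilities $q$. In that case a standard argument (see, e.g., Ref.~\cite{Des}) gives
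\begin{align}
\eta+\frac{1-\eta}d&=\frac1{dM}\sum_{m,k}\bra{\psi_{k|m}}A^\eta_{k|m}\ket{\psi_{k|m}}\nonumber\\
&\leq\frac1{dM}\sum_{j,m}\max_k\bra{\psi_{k|m}}G_j\ket{\psi_{k|m}}.
\end{align}
The proof of Theorem~1 shows that, for every state, the mean largest probability is at most the pure state value of $\xi$. Applying this to $G_j/\mathrm{tr}\,G_j$ bounds the right-hand side by $\xi$. The measurements are therefore incompatible whenever $\eta>(d\xi-1)/(d-1)$. With $\omega$ as in Appendix~D this threshold behaves as $(c_t/d^{t-1})^{1/t}$. It is smaller than the one obtained from $\Upsilon_t$ by the factor $[(t!-1)/c_t]^{1/t}$, which tends to two for large $t$.

\textit{Conclusions.}--- We have derived EURs that use all moments fixed by a quantum design, and we have shown that matching designs exist. For projective measurements this determines the optimal R\'enyi bound in large dimension for all $t\geq2$ and $\alpha\geq1$. For qubits it gives the exact bound over a wide range of orders, and at every order for the icosahedron.

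Some questions remain. For fixed $d\geq3$ we have no general closed form for $V_\alpha$, and for $t=2$ or small $d$ the bound of Ref.~\cite{ZHW} can still exceed the explicit bound~(\ref{eq:Th1}). Moreover, our general optimality statements concern the class of all designs, and the construction does not control $M$. A particular design, or one with few bases, may obey a stronger relation. It would also be interesting to find the optimal relations in the presence of quantum side information.

\onecolumngrid
\vspace{8mm}
\begin{center}
{\large APPENDIX}
\end{center}

\section{A: Proof of Proposition 1}

The minimum $V_\alpha$ exists by compactness, and $\bar H_\alpha\geq V_\alpha$ follows by drawing $m$ uniformly at random. For the converse we prove a slightly more general statement, which is also needed in Appendix~E.

\textit{Lemma 1:} Let $\ket\phi\in\mathbb C^d$ be a unit vector. Let $p$ be a random probability vector of length $d$ that satisfies Eq.~(\ref{eq:constraints}) with the pure state values $I_j$, and let $\Phi$ be a continuous real function on the probability simplex. Then there are $t$-designs of orthonormal bases for which the mean of $\Phi\big((|\braket{\psi_{k|m}}\phi|^2)_k\big)$ over $m$ is arbitrarily close to $\mathbb E\,\Phi(p)$.

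We use the theorem of Seymour and Zaslavsky~\cite{SZ}. Let $X$ be a path-connected space with a probability measure $\nu$ that is positive on nonempty open sets, and let $F:X\to\mathbb R^N$ be continuous and integrable. Then there is a finite subset of $X$ on which the unweighted mean of $F$ equals $\int F\,d\nu$.

\begin{proof}
By Carath\'eodory's theorem we may assume that $p$ takes finitely many values. For each value choose an orthonormal basis $\{\ket{u_k}\}$ with $|\braket{u_k}\phi|^2=p_k$. Rotate it by a Haar random element of the group $U(d-1)$ that fixes $\ket\phi$. This defines a random basis, that is, a probability measure $\nu_0$ on $U(d)$.

Up to a phase, any unit vector has the form $\ket\psi=\sqrt x\ket\phi+\sqrt{1-x}\ket\chi$ with a unit vector $\ket\chi\perp\ket\phi$. The average of $\proj\psi^{\otimes t}$ over $U(d-1)$ depends only on $x$, and we call it $T(x)$. The average over the phase of $\ket\chi$ removes all terms with unequal numbers of $\ket\chi$ and $\bra\chi$. The remaining terms carry factors $x^{t-j}(1-x)^j$, so $T$ is an operator valued polynomial of degree at most $t$. By Eq.~(\ref{eq:constraints}), a uniformly chosen entry of $p$ has the same first $t$ moments as $|\braket\psi\phi|^2$ for Haar random $\ket\psi$. Therefore
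\begin{align}
\int d\nu_0\,\frac1d\sum_k\proj{u_k}^{\otimes t}=\mathbb E\,\frac1d\sum_kT(p_k)=\int d\psi\,T(|\braket\psi\phi|^2)=\int d\psi\,\proj\psi^{\otimes t}.
\end{align}
The same average results from $\nu=(1-\epsilon)\nu_0+\epsilon\nu_{\text{Haar}}$, which is positive on the nonempty open subsets of the path-connected group $U(d)$. Apply the Seymour--Zaslavsky theorem to the function that maps a basis to the pair formed by $d^{-1}\sum_k\proj{u_k}^{\otimes t}$ and the value of $\Phi$. This gives finitely many bases that satisfy Eq.~(\ref{eq:design}). Their mean value of $\Phi$ differs from $\mathbb E\,\Phi(p)$ by at most $2\epsilon\max|\Phi|$.
\end{proof}

\section{B: Proof of Theorem 1}

We show that the mean norm $N_\alpha:=M^{-1}\sum_m(\sum_kp_{k|m}^\alpha)^{1/\alpha}$ satisfies
\begin{align}
N_\infty\leq\xi,\qquad N_\alpha^\alpha\leq(\xi/\theta)^{\alpha-s}\av P\quad(s<\alpha<\infty).
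\label{app:N}
\end{align}
Theorem~1 then follows from Jensen's inequality, $\bar H_\alpha\geq\frac\alpha{1-\alpha}\ln N_\alpha$. Since $N_\alpha$ is convex in $\rho$, an upper bound for all pure states holds for all states.

\begin{proof}
We have $\av\omega=\int\omega\,d\mu>0$, because $\mu$ has infinite support. On $[z_s,\infty)$ the polynomial $\omega$ is convex and increases from zero to infinity, so $\xi$ is well defined. From $\omega'(\xi)/\omega(\xi)=\sum_i(\xi-z_i)^{-1}$ we get
\begin{align}
\theta>z_s,\qquad\theta\geq(1-1/s)\,\xi.
\label{app:theta}
\end{align}
The tangent to $\omega$ at $\xi$ is $\omega'(\xi)(x-\theta)$. It lies below $\omega$ on $[z_s,\infty)$ by convexity, and on $[0,z_s]$ because it is negative there. Thus $x\leq\theta+\omega(x)/\omega'(\xi)$ for all $x\geq0$. As $\omega\geq0$, it follows that
\begin{align}
\max_kp_{k|m}\leq\zeta_m:=\theta+\frac1{\omega'(\xi)}\sum_k\omega(p_{k|m}),\qquad\zeta_m\geq\theta,\qquad\frac1M\sum_m\zeta_m=\xi.
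\label{app:zeta}
\end{align}
This proves $N_\infty\leq\xi$.

Now let $s<\alpha<\infty$, and let $P_0$ be the polynomial of degree less than $s$ that interpolates $x^\alpha$ at $z_1,\ldots,z_s$. The Hermite--Genocchi formula~\cite{deBoor} writes a divided difference of order $j$ as the integral of the $j$-th derivative over the convex combinations of its nodes. It gives
\begin{align}
x^\alpha=P_0(x)+g(x)\,\omega(x),\qquad g(x)=\alpha(\alpha-1)\cdots(\alpha-s+1)\int\Big(\tau_0x+\sum_{i=1}^s\tau_iz_i\Big)^{\alpha-s}d\tau,
\label{app:g}
\end{align}
where $\tau$ runs over the standard simplex. Hence $g$ is nonnegative and nondecreasing, while $g(x)/x^{\alpha-s}$ is nonincreasing. By the same formula all coefficients in the Newton form of $P_0$ are nonnegative, so $P_0(x)\geq0$ for $x\geq z_s$. Moreover, $P=P_0+g(\theta)\omega$.

For $0\leq x\leq\theta$ we have $g(x)\leq g(\theta)$, and so $x^\alpha\leq P(x)$. For $x>\theta$ we have $g(x)\leq(x/\theta)^{\alpha-s}g(\theta)$ and $P_0(x)\geq0$, and so $x^\alpha\leq(x/\theta)^{\alpha-s}P(x)$. In particular $P\geq0$ on $[0,\infty)$. Together with Eq.~(\ref{app:zeta}) this yields
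\begin{align}
\Big(\sum_kp_{k|m}^\alpha\Big)^{1/\alpha}\leq\Big(\frac{\zeta_m}\theta\Big)^{(\alpha-s)/\alpha}\Big(\sum_kP(p_{k|m})\Big)^{1/\alpha}.
\end{align}
The two exponents on the right are positive and sum to at most one. The right-hand side is therefore jointly concave in $\zeta_m$ and $\sum_kP(p_{k|m})$. Averaging over $m$ gives Eq.~(\ref{app:N}).
\end{proof}

Next, we prove the claims about Eq.~(\ref{eq:cubic}). Let $n=d\geq3$, $I_2=2/(d+1)$ and $I_3=6/[(d+1)(d+2)]$, so that $I_3>I_2^2$. Equation~(\ref{eq:cubic}) reads $\Gamma(\xi)=0$, where
\begin{align}
\Gamma(y)=(1-y)(I_3-y^3)-(I_2-y^2)^2.
\end{align}
We have $\Gamma(I_2)=(1-I_2)(I_3-I_2^2)>0$, and $\Gamma'(y)=-3y^2+4I_2y-I_3<0$ for $y\geq I_2$. Let $q$ be the probability vector with one entry $\Upsilon_2=1/d+(d-1)/(d\sqrt{d+1})$ and all other entries equal. It satisfies $\sum_kq_k^2=I_2$, so $I_2\leq\Upsilon_2\leq\sqrt{I_2}$. Expanding around $1/d$ gives
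\begin{align}
\frac{\Gamma(\Upsilon_2)}{1-\Upsilon_2}=I_3-\sum_kq_k^3=\frac{(d-1)(d-2)}{d^2(d+1)}\left(\frac2{d+2}-\frac1{\sqrt{d+1}}\right)<0.
\end{align}
The largest root $\xi$ of $\Gamma$ therefore lies in $(I_2,\Upsilon_2)$, and $z:=(I_2-\xi^2)/(1-\xi)$ lies in $(0,\xi)$. For $\omega=x(x-z)^2$ we find $\av\omega-\omega(\xi)=\Gamma(\xi)/(1-\xi)=0$, so this root is the $\xi$ of Theorem~1.

Finally, the left-hand side of Eq.~(\ref{eq:Ups}) increases on $[1/d,1]$. Hence $1/d<\xi<\Upsilon_2$ implies $I_2-\xi^2>(1-\xi)^2/(d-1)$. With $\Gamma(\xi)=0$ this gives $I_3-\xi^3>(1-\xi)^3/(d-1)^2$, that is, $\xi<\Upsilon_3$.

\section{C: Proof of Theorem 2 and its Tsallis version}

Let $f_\alpha(x)=(x^\alpha-x)/(\alpha-1)$, with $f_1(x)=x\ln x$. The mean Tsallis entropy of order $\alpha$ is $-\av{f_\alpha}$. We show that for every $\alpha>0$
\begin{align}
\av{f_\alpha}\leq\int f_\alpha\,d\mu_s^\sigma,
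\label{app:Ts}
\end{align}
which is the Tsallis version of Theorem~2. For $\alpha=1$ it is Eq.~(\ref{eq:Th2}). For $\alpha>1$ it says that $\av{x^\alpha}\leq\int x^\alpha d\mu_s^\sigma$, and Jensen's inequality gives Eq.~(\ref{eq:Th2}). The state independent form follows because $\av{f_\alpha}$ is convex in $\rho$.

\begin{proof}
Count the interior nodes of $\mu_s^\sigma$ twice and its nodes at $a$ or $b$ once. This gives $s+1$ points. Let $\Omega$ be the monic polynomial with these zeros. It contains the factor $x-b$ exactly when $\sigma=+$, so $\sigma\Omega\leq0$ on $[a,b]$. Let $R$, of degree at most $s$, interpolate $f_\alpha$ at these points. By Rolle's theorem, for each $x\in[a,b]$ there is a $y\in(a,b)$ with
\begin{align}
f_\alpha(x)-R(x)=\frac{f_\alpha^{(s+1)}(y)}{(s+1)!}\,\Omega(x)=\frac{\alpha\,y^{\alpha-s-1}}{(s+1)!}\,\Omega(x)\prod_{j=2}^s(\alpha-j)\leq0.
\end{align}
Only continuity of $f_\alpha$ is needed at the endpoints, since they are at most simple nodes. Hence $\av{f_\alpha}\leq\av R=\int R\,d\mu_s^\sigma=\int f_\alpha\,d\mu_s^\sigma$.
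\end{proof}

\section{D: Proof of Theorem 3}

Here we prove Eqs.~(\ref{eq:high}) and~(\ref{eq:low}). Throughout, $n=d$ and the $I_j$ take their pure state values, so that
\begin{align}
d^{\,j-1}I_j=j!+O(1/d).
\label{app:exp}
\end{align}
The numbers $j!$ are the moments of $e^{-y}dy$. All implied constants may depend on $t$ and $\alpha$. In terms of Laguerre polynomials, define
\begin{align}
\Lambda_{2l}(y)=[\,l!\,L_l(y)]^2,\qquad\Lambda_{2l+1}(y)=y\,[\,l!\,L_l^{(1)}(y)]^2.
\end{align}
The polynomial $\Lambda_t$ is monic of degree $t$ and nonnegative on $[0,\infty)$, and its zeros are the nodes of $\lambda_{t-1}$~\cite{Gautschi}. The norms $\int L_l^2e^{-y}dy=1$ and $\int y[L_l^{(1)}]^2e^{-y}dy=l+1$ give the first of the identities
\begin{align}
\int_0^\infty\Lambda_t(y)e^{-y}dy=c_t,\qquad\int y^t\,d\lambda_{t-1}=t!-c_t.
\label{app:ct}
\end{align}
The second follows because $\lambda_{t-1}$ integrates $y^t-\Lambda_t$ exactly.

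\begin{proof}[Proof of the lower bounds]
Let $\alpha>t$. We use the state independent form of Theorem~1 with $s=t$ and $\omega(x)=d^{-t}\Lambda_t(dx)$. Equations~(\ref{app:exp}) and~(\ref{app:ct}) give $\av\omega=d^{1-t}(c_t+o(1))$. Hence $d\xi\to\infty$, and
\begin{align}
\xi=(c_t/d^{\,t-1})^{1/t}(1+o(1)),\qquad\av\omega=\xi^t(1+o(1)).
\end{align}
This settles $\alpha=\infty$. For finite $\alpha$, the polynomial in Eq.~(\ref{app:g}) has the form $P_0(x)=d^{-\alpha}\tilde P(dx)$, where $\tilde P$ has degree less than $t$ and does not depend on $d$. Thus $\av{P_0}=O(d^{1-\alpha})$, which is $o(\xi^\alpha)$ because $\alpha>t$. By Eq.~(\ref{app:theta}) we have $\xi/2\leq\theta\leq\xi$. So $d\theta\to\infty$ and $g(\theta)=[\theta^\alpha-P_0(\theta)]/\omega(\theta)=\theta^{\alpha-t}(1+o(1))$. Altogether,
\begin{align}
(\xi/\theta)^{\alpha-t}\av P=(\xi/\theta)^{\alpha-t}\big[\av{P_0}+g(\theta)\av\omega\big]=\xi^\alpha(1+o(1)),
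\end{align}
which is the lower bound in Eq.~(\ref{eq:high}).

Now let $1\leq\alpha\leq t$. If $\prod_{j=2}^t(\alpha-j)>0$, its last factor is negative, so $t\geq3$ and the product up to $t-1$ is negative. Hence, for the $s$ of Theorem~3, we may always apply Theorem~2 with $\sigma=-$. Here $a=0$. The nodes and weights of the Gauss and Radau rules depend continuously on the moments near those of $e^{-y}dy$. Indeed, the free nodes are simple zeros of an orthogonal polynomial, and the weights solve a Vandermonde system. In the variable $y=dx$, the rule $\mu_s^-/d$ therefore converges to $\lambda_s$. This gives the lower bound in Eq.~(\ref{eq:low}).
\end{proof}

\begin{proof}[Proof of the upper bounds]
By Proposition~1 it suffices to find a random vector that satisfies Eq.~(\ref{eq:constraints}) and has the stated mean entropy. For a probability vector $p$ let $v(p)=(d^{\,j-1}\sum_kp_k^j)_{j=2}^t$. The constraints read $\mathbb E\,v(p)=v_d$, where $v_d=v_\infty+O(1/d)$ and $v_\infty=(j!)_{j=2}^t$.

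\textit{Step 1: Approximate solutions.} Let $\lambda$ be a finitely supported probability measure on $[0,\infty)$ with mean one. Form a list of $d$ numbers in which each node $y$ occurs $d\lambda(\{y\})+O(1)$ times, and divide it by its sum. We call the resulting probability vector $p[\lambda]$. It satisfies $v(p[\lambda])=(\int y^jd\lambda)_{j=2}^t+O(1/d)$.

Put $p^A=p[\lambda_t]$. Define $p^B$ like $p[\lambda_{t-1}]$, but replace one number in the list by $(dc_t)^{1/t}$ before normalizing. This changes the $j$-th moment of the list by $O(d^{-1/t})$ for $1\leq j<t$, and it adds $c_t+O(1/d)$ to the $t$-th moment. By Eq.~(\ref{app:ct}), both vectors satisfy
\begin{align}
v(p)=v_d+O(d^{-1/t}).
\label{app:approx}
\end{align}
For $\alpha\leq t$, the entropy $H_\alpha(p^A)$ equals the right-hand side of Eq.~(\ref{eq:low}) with $s=t$. For $\alpha<t$, the entropy $H_\alpha(p^B)$ equals it with $s=t-1$. This is because the large entry contributes only $O(d^{\alpha/t-1})$ to the mean of $y^\alpha$ over the list, and $O(d^{1/t-1}\ln d)$ to the mean of $y\ln y$. For $\alpha>t$ we use
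\begin{align}
H_\alpha(p^B)\leq\frac\alpha{1-\alpha}\ln\max_kp_k^B=\frac\alpha{t(\alpha-1)}\ln\frac{d^{\,t-1}}{c_t}+o(1).
\end{align}

\textit{Step 2: Exact moments.} The Gauss--Laguerre rule with $t+1$ nodes has positive weights and moments $j!$ for $j\leq t$. Its Vandermonde matrix is invertible. Small changes of the weights can thus shift the moments of order $2,\ldots,t$ in any direction, while total mass and mean stay equal to one. So there are finitely many measures $\lambda^{(i)}$, independent of $d$, whose moment vectors contain $v_\infty$ in the interior of their convex hull. Consequently there is a $\beta>0$ such that, for all large $d$, the convex hull of the points $v(p[\lambda^{(i)}])$ contains the closed ball of radius $\beta$ around $v_d$.

Let $p$ be $p^A$ or $p^B$, and let $\delta=|v(p)-v_d|$. If $\delta=0$ we are done. Otherwise, choose a random vector $q$ with values among the $p[\lambda^{(i)}]$ such that $\mathbb E\,v(q)=v_d-\beta\,[v(p)-v_d]/\delta$. Take $p$ with probability $\beta/(\beta+\delta)$ and $q$ with probability $\delta/(\beta+\delta)$. This random vector satisfies the constraints exactly. Its mean entropy differs from $H_\alpha(p)$ by at most $(\delta/\beta)\ln d$, which is $o(1)$ by Eq.~(\ref{app:approx}).
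\end{proof}

\section{E: Proof of Theorem 4}

Lastly, we prove Eq.~(\ref{eq:qubit}) and its optimality. By continuity we may assume $0<r<1$ and $\alpha\neq1,\infty$, where $\alpha=1$ is approached from below. We write
\begin{align}
S_\alpha(\sqrt u)=\frac{G(u)-\alpha\ln2}{1-\alpha},\qquad G(u)=\ln\left[(1+\sqrt u)^\alpha+(1-\sqrt u)^\alpha\right].
\end{align}

\begin{proof}
\textit{Step 1: Reduction to a sign condition.} Let $\mathsf P_{l+1}$ be the Legendre polynomial of degree $l+1$. Define a monic polynomial $\Omega$ of degree $l+1$ by $\Omega(x^2)\propto(x^2-1)\mathsf P'_{l+1}(x)^2$ in the Lobatto case, and by $\Omega(x^2)\propto\mathsf P_{l+1}(x)^2$ in the Gauss case. Its zeros are the squares of the nodes of $\kappa$. On $[0,1]$ we have $\Omega\leq0$ in the first case and $\Omega\geq0$ in the second. Let $R$, of degree at most $l$, interpolate $u\mapsto S_\alpha(r\sqrt u)$ at the zeros of $\Omega$. For $u\in[0,1]$,
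\begin{align}
S_\alpha(r\sqrt u)-R(u)=\frac{r^{2l+2}}{1-\alpha}\,\Delta\,\Omega(u),
\label{app:rem}
\end{align}
where $\Delta$ is the divided difference of $G$ at $l+2$ points $u_i\in[0,1)$. These points are $r^2u$ and $r^2$ times the zeros of $\Omega$. We claim that
\begin{align}
\Delta\leq0\quad\text{for }\alpha<1,\qquad(-1)^l\Delta\geq0\quad\text{for the admitted }\alpha>1.
\label{app:sign}
\end{align}
Given this claim, the choice of $\kappa$ makes Eq.~(\ref{app:rem}) nonnegative.

Let $x_m$ be the cosine of the angle between the Bloch vector and the axis of $\mathcal B_m$. For a Haar random axis this cosine is uniform on $[-1,1]$. Both the design and $\kappa$ integrate $R(x^2)$ exactly, so
\begin{align}
\bar H_\alpha=\frac1M\sum_mS_\alpha(rx_m)\geq\frac1M\sum_mR(x_m^2)=\int R(x^2)\,d\kappa=\int S_\alpha(rx)\,d\kappa.
\end{align}
For optimality, draw $x$ from $\kappa$ and put $p=(\frac{1+x}2,\frac{1-x}2)$. As $\kappa$ is exact up to degree $2l+1$, this vector satisfies Eq.~(\ref{eq:constraints}) with the pure state values. Now apply Lemma~1 with an eigenvector $\ket\phi$ of $\rho$ and $\Phi(p)=S_\alpha(r(p_1-p_2))$. It remains to prove Eq.~(\ref{app:sign}).

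\textit{Step 2: Integral representation.} For $\mathrm{Im}\,u>0$, the number $w=(1-\sqrt u)/(1+\sqrt u)$ lies in the lower half of the open unit disk. With principal branches,
\begin{align}
G(u)=\alpha\ln(1+\sqrt u)+\ln(1+w^\alpha)
\end{align}
continues $G$ analytically to the upper half-plane, and $\mathrm{Im}\,G$ is bounded there. Up to finitely many points, the boundary values $\vartheta(z)$ of $\mathrm{Im}\,G$ on the real line are as follows.
\begin{itemize}
\item[(i)] For $0<z<1$ we have $\vartheta(z)=0$.
\item[(ii)] For $z=-\tan^2\varphi$ with $0<\varphi<\pi/2$, we have $\arg(1+\sqrt z)=\varphi$ and $1+w^\alpha=2\cos(\alpha\varphi)e^{-i\alpha\varphi}$. The principal argument of the latter lies in $(-\pi/2,\pi/2)$. Hence $\vartheta(z)$ is the integer multiple of $\pi$ nearest to $\alpha\varphi$. It is nonnegative, and it vanishes near $z=0$. It vanishes for all $z<0$ if $\alpha<1$, and it is at least $\pi$ for $z<-1$ if $\alpha\geq2$.
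\item[(iii)] For $z>1$ we have $\vartheta(z)=\arg(1+|w|^\alpha e^{-i\pi\alpha})$ with $|w|=(z-1)/(\sqrt z+1)^2<1$. It has the sign of $-\sin\pi\alpha$, and $|\vartheta(z)|\leq\arcsin(|w|^\alpha)\leq\frac\pi2|w|^\alpha$.
\end{itemize}
A bounded harmonic function is the Poisson integral of its boundary values. Therefore
\begin{align}
G(u)=\text{const}+\frac1\pi\int_{\mathbb R}\vartheta(z)\left[\frac1{z-u}-\frac z{1+z^2}\right]dz.
\end{align}
This formula extends to $u\in[0,1)$, since $\vartheta$ vanishes around each such point. Taking divided differences gives $\Delta=(-1)^lA+B$, with
\begin{align}
A=\frac1\pi\int_0^\infty\frac{\vartheta(-y)\,dy}{\prod_i(y+u_i)}\geq0,\qquad B=\frac1\pi\int_1^\infty\frac{\vartheta(z)\,dz}{\prod_i(z-u_i)}.
\end{align}

\textit{Step 3: The sign.} For $\alpha<1$ we have $A=0$ and $B\leq0$, as required. If $\alpha>1$ and $(-1)^l\sin\pi\alpha\leq0$, then $(-1)^lB\geq0$ and Eq.~(\ref{app:sign}) follows. This covers all integers, the interval $[l+1,l+2]$, and for $l=2$ also the interval $(1,2]$.

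In the remaining cases $\alpha\geq2$, and we show that $|B|\leq A$. By (ii),
\begin{align}
A\geq\int_1^\infty\frac{dy}{(y+1)^{l+2}}.
\end{align}
For $\alpha\geq l+2$ we use (iii) with $|w|^\alpha\leq|w|^{l+2}$ and $z-u_i\geq z-1$. This gives
\begin{align}
|B|\leq\frac12\int_1^\infty\frac{dz}{(\sqrt z+1)^{2l+4}}\leq\frac12\int_1^\infty\frac{dz}{(z+1)^{l+2}}\leq A.
\end{align}
The last case is $l=2$ with $2<\alpha<3$. Here the zeros of $\Omega$ are $1/5$, $1/5$ and $1$, so two of the four $u_i$ are at most $1/5$. With $|w|^\alpha\leq|w|^2\leq(z-1)^2/16$ we obtain
\begin{align}
|B|\leq\frac1{32}\int_1^\infty\frac{dz}{(z-1/5)^2}=\frac5{128}<\frac1{24}\leq A.
\end{align}
This proves Eq.~(\ref{app:sign}).
\end{proof}

For $l=2$ the Lobatto rule has weight $1/12$ at each of $\pm1$ and weight $5/12$ at each of $\pm1/\sqrt5$, which gives Eq.~(\ref{eq:icosa}).

\end{document}
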